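# Unrestricted least squares for power law spatial trends

Claude

*Autonomous unpublished manuscript*

**Abstract.** A trend that is a sum of power laws with unknown exponents and coefficients, possibly with interactions, is observed with dependent errors on a lattice. Existing limit theory for several terms minimizes the sum of squares over a compact set of well-separated exponents exceeding $-1/2$. We remove all three restrictions. When the sides of the lattice grow at algebraic rates, the global minimizer over all real exponents is consistent and asymptotically normal, with a nonsingular limit, on the whole estimable range. This range includes the exponent $-1/2$ for time series and every real exponent for additive spatial trends. For lattices of arbitrary shape with $N$ sites, a necessary and sufficient condition is that the sum of squares of each regressor dominate $\log\log N$. When it fails, a slowly expanding search set restores the limit law at every estimable parameter. Long memory and an unknown number of terms are also treated.

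## 1. Introduction

A few powers with unknown real exponents can describe growth or decay that would need a polynomial of high degree. For a time series the model is
$$y_u=\sum_{j=1}^p\beta_ju^{\theta_j}+x_u,\qquad u=1,\dots,N. \tag{1.1}$$
Robinson [10] studied the nonlinear least-squares estimate (NLSE) in (1.1), and in the lattice model with one such sum for each of $d$ coordinates. His main result, Theorem 3 of [10], is a central limit theorem (CLT) for short memory linear errors. It requires the search to be confined to exponents that lie below a prescribed bound, above a prescribed number greater than $-1/2$, and a prescribed distance apart. The true exponents must obey the same constraints.

Other work mostly concerns one unknown exponent. Wu [13] treated a single decaying power, and Phillips [8] obtained the singular limit law for a single power trend. Pollard and Radchenko [9] used empirical process methods to handle the exponent $-1/2$ for one term with independent errors, finding logarithmic rates. Hualde and Nielsen [5] estimated one exponent jointly with a fractional error model. Lin and Reuvers [7] added stochastic trends, and avoided the singularity by a non-diagonal norming. Both of the last two papers optimize over compact sets, as does the general theory of Jacob [6] for martingale difference errors.

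We show that none of Robinson's constraints is needed. In his model, under his assumptions on the errors and the lattice, the NLSE over *all* real exponents is asymptotically normal whenever $\theta_j\ge-1/2$ if $d=1$, and for *all* real true exponents if $d\ge2$. These ranges cannot be enlarged. We also allow interactions, and determine exactly the lattice shapes for which unrestricted minimization works.

The proof has two parts. First, if one sum of powers is close to another in sum of squares, then their terms are individually close, however unequal their sizes. Second, a sum of a fixed number of arbitrary powers can absorb only $O_p(\log\log N)$ of the sum of squares of the errors. Both facts come from Prony's annihilating polynomial, with the step size averaged over. Such averaging was used for sparse Fourier sums by Chen, Kane, Price and Song [2]. Our Lemma 2 is a version, for integer sampling points, of a Nikolskii-type inequality of Borwein and Erdélyi [1]; see also Erdélyi, Musco and Musco [3].

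Section 2 gives the model and the limit theorems. Section 3 contains converses and extensions, and Section 4 some comments. A generic deterministic theorem is proved in Appendix A and applied in Appendix B, with the help of propositions in Appendix C and lemmas in Appendix D.

## 2. Estimation of the lattice regression model

Let $\mathbb L=\prod_{i=1}^d\{1,\dots,n_i\}$, $N=\prod_i n_i$ and $\underline n=\min_i n_i$. All limits are along a sequence of lattices with $\underline n\to\infty$. For arrays on $\mathbb L$, write $\langle g,x\rangle=\sum_u g(u)x_u$ and $\|g\|^2=\langle g,g\rangle$. Put $u^h=\prod_i u_i^{h_i}$, and let $\mathbb R^S$ be the set of $h\in\mathbb R^d$ that vanish outside $S\subset\{1,\dots,d\}$. Given sets $S_1,\dots,S_p$, the model is
$$y_u=f(u)+x_u,\qquad f=\sum_{j=1}^p f_j,\qquad f_j(u)=\beta_ju^{\theta_j},\qquad \theta_j\in\mathbb R^{S_j}. \tag{2.1}$$
There are $q=\sum_j(1+|S_j|)$ parameters. Set $s=\max(1,|S_1|,\dots,|S_p|)$. The *additive* model of [10] has every $S_j$ a singleton. Larger sets give interactions, and an empty set gives an intercept.

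The NLSE $(\hat\beta,\hat\theta)$ minimizes
$$Q(b,h)=\Big\|y-\sum_j b_ju^{h_j}\Big\|^2\quad\text{over all } b_j\in\mathbb R,\ h_j\in\mathbb R^{S_j}.$$
Points that differ by permuting terms with the same $S_j$ are identified, and estimated terms are labelled to match the true ones.

**Assumption 1.** The $\beta_j$ are nonzero and the vectors $\theta_j$ are distinct. Any permutation $\pi$ with $\theta_{\pi(j)}\in\mathbb R^{S_j}$ for all $j$ satisfies $S_{\pi(j)}=S_j$ for all $j$.

This is only an identification condition. Its second sentence follows from the first in the additive model, and also when no unknown exponent is zero. Unless described as fixed, the true parameters may vary with $N$, provided $\beta$ is bounded and $\theta$ stays in a compact set of points satisfying Assumption 1. That set is not used in estimation.

**Assumption 2.** The errors are $x_u=\sum_{v\in\mathbb Z^d}\xi_v\varepsilon_{u-v}$, where $\sum|\xi_v|<\infty$ and $\omega=\sum\xi_v\ne0$. The $\varepsilon_u$ are independent, with mean 0, variance 1 and uniformly integrable squares.

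This is Assumption 5 of [10]. Some statements also use the next condition.

**Assumption 3.** There is a variable $\varepsilon$ with $E\{\varepsilon^2\log^{s-1}(2+|\varepsilon|)\}<\infty$ such that $P(|\varepsilon_u|>a)\le P(|\varepsilon|>a)$ for all $u$ and $a$.

It holds if some moment of order above 2 is bounded. When $s=1$ it holds for identically distributed innovations with no further moments.

To norm the estimates, put $e_j=u^{\theta_j}/\|u^{\theta_j}\|$, so that $e_j^2$ is a product probability on $\mathbb L$. Let $\mu_{ji}$ and $\sigma_{ji}$ be the mean and standard deviation of $\log u_i$ under it. Define
$$r_j=\beta_j\|u^{\theta_j}\|,\qquad \rho=\min_j|r_j|.$$
For fixed $a=\theta_{ji}$, these quantities behave asymptotically as follows.

| | factor in $\Vert u^{\theta_j}\Vert^2$ | $\mu_{ji}$ | $\sigma_{ji}$ |
|---|---|---|---|
| $a>-1/2$ | $n_i^{2a+1}/(2a+1)$ | $\log n_i$ | $1/(2a+1)$ |
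| $a=-1/2$ | $\log n_i$ | $\frac12\log n_i$ | $12^{-1/2}\log n_i$ |
| $a<-1/2$ | $\sum_{v\ge1}v^{2a}$ | a constant | a positive constant |

We use the $q$ local coordinates $t=(t_1',\dots,t_p')'$, where $t_j$ has elements
$$t_{j0}=r_j\Big\{\log\frac{b_j}{\beta_j}+\sum_{i\in S_j}\mu_{ji}(h_{ji}-\theta_{ji})\Big\},\qquad t_{ji}=r_j\sigma_{ji}(h_{ji}-\theta_{ji}),\quad i\in S_j. \tag{2.2}$$
Let $\hat t$ be their value at the NLSE. Let $z_j(u)$ be the vector with elements $z_{j0}=1$ and $z_{ji}=(\log u_i-\mu_{ji})/\sigma_{ji}$, $i\in S_j$. Let $W$ be the $N\times q$ matrix with rows $(e_1z_1',\dots,e_pz_p')$. Put $\Phi_N=W'W$ and $\Omega_N=\operatorname{var}(W'x)$, and let $\Lambda$ be the largest eigenvalue of $\operatorname{var}(x_u,\,u\in\mathbb L)$. Under Assumption 2, $\Lambda\le(\sum|\xi_v|)^2$.

**Theorem 1.** *Let Assumption 1 and one of the following hold:*

(a) *$Ex_u=0$ for all $u$, and $\rho^2/(\Lambda\log^{3s}N)\to\infty$;*

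(b) *Assumption 2, and $\liminf\rho^2/\log^sN>0$;*

(c) *Assumptions 2 and 3, and $\rho^2/\log\log N\to\infty$.*

*Then, with probability tending to one, the NLSE exists and is unique, and*
$$\hat t=\Phi_N^{-1}W'x+o_p(\Lambda^{1/2})=O_p(\Lambda^{1/2}).$$
*For fixed parameters the NLSE is consistent, with*
$$\hat\theta_{ji}-\theta_{ji}=O_p\Big(\frac{\Lambda^{1/2}}{|r_j|\sigma_{ji}}\Big),\qquad \hat\beta_j-\beta_j=O_p\Big(\frac{\Lambda^{1/2}}{|r_j|}\Big\{1+\sum_{i\in S_j}\frac{\mu_{ji}}{\sigma_{ji}}\Big\}\Big).$$

Condition (a) needs neither linearity nor stationarity. It holds under the assumptions of Theorems 1 and 2 of [10], and removes the factor $N^\chi$ from the rates given there.

**Theorem 2.** *Let Assumption 1 and either* (b) *or* (c) *hold. The eigenvalues of $\Phi_N$ and $\Omega_N$ are eventually bounded and bounded away from zero, and*
$$\Omega_N^{-1/2}\Phi_N\hat t\to_d\mathfrak N_q(0,I_q).$$
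*For fixed parameters, $\hat t\to_d\mathfrak N_q(0,\Phi^{-1}\Omega\Phi^{-1})$, with the positive definite matrices $\Phi,\Omega$ defined in Appendix B. If no $\theta_{ji}$ is below $-1/2$, then $\Omega=\omega^2\Phi$.*

For fixed parameters, $\rho\to\infty$ if and only if
$$\max_{1\le i\le d}\theta_{ji}\ge-\tfrac12\qquad\text{for every } j, \tag{2.3}$$
and then $\rho^2\ge c\log\underline n$ for some $c>0$. The maximum includes the known zero exponents. Thus (2.3) always holds in an additive model with $d\ge2$, and we obtain the result announced in the introduction.

**Corollary 1.** *Let the parameters be fixed, and let Assumptions 1 and 2 and* (2.3) *hold. Suppose $\liminf\log\underline n/\log N>0$. If $s>1$, let Assumption 3 hold too. Then the conclusions of Theorems 1 and 2 hold.*

The growth condition is implied by Assumption 4 of [10]. If $\theta$ is interior to the search set of [10], the two estimates coincide with probability tending to one. The singular limit in [10] then arises from (2.2), which gives $\hat\beta_j-\beta_j=-\beta_j(\hat\theta_{ji}-\theta_{ji})\log n_i+O_p(|r_j|^{-1})$.

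Two cases outside [10] illustrate the corollary. In (1.1) with $\theta_1=-1/2$ and any $p$,
$$\begin{pmatrix}(\log N)^{1/2}(\hat\beta_1-\beta_1)\\ \beta_1(\log N)^{3/2}(\hat\theta_1-\theta_1)\end{pmatrix}\to_d\mathfrak N_2\left(0,\ \omega^2\begin{pmatrix}4&-6\\-6&12\end{pmatrix}\right),$$
and this pair is asymptotically independent of the other estimates. In an additive model with $d\ge2$, a term in $u_i$ with exponent below $-1/2$ has both its parameters estimated at rate $(N/n_i)^{1/2}$.

## 3. Converses and extensions

The first theorem of this section shows that (2.3) and the order $\log\log N$ are exact. Its part (i) is an instance of the necessary condition of Wu [13].

**Theorem 3.** *Let the parameters be fixed, let Assumption 1 hold, and let the $x_u$ be independent $\mathfrak N_1(0,1)$ variables.*

(i) *If* (2.3) *fails, no estimate is consistent throughout a neighbourhood of $\theta$.*

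(ii) *The NLSE is consistent for every choice of nonzero $\beta_1,\dots,\beta_p$ if and only if*
$$\min_j\|u^{\theta_j}\|^2/\log\log N\to\infty. \tag{3.1}$$

On very elongated lattices (2.3) can hold while (3.1) fails. An example is a term $u_1^{-1}$ with $d=2$ and $n_2=O(\log\log n_1)$. This gap can be closed without knowledge of the parameters. For $H>2$, put
$$A_n(H)=\{a:1/H<|a+\tfrac12|<H\}\cup\{a:|a+\tfrac12|<1/\log n\}.$$

**Theorem 4.** *There is a sequence $H(\underline n)\to\infty$, depending only on $p$ and $d$, with the following property. For fixed parameters satisfying Assumption 1 and* (2.3)*, and errors satisfying Assumption 2, the minimizer of $Q$ subject to $h_{ji}\in A_{n_i}(H(\underline n))$ satisfies the conclusions of Theorems 1 and 2. No condition on the relative sizes of the $n_i$ is needed.*

Next let $p$ and the $S_j$ be unknown. Prescribe $s\le d$, and consider all finite unordered lists $\mathcal S$ of sets of size at most $s$. Choose $\hat{\mathcal S}$ to minimize
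$$\inf Q_{\mathcal S}+2^{q(\mathcal S)}c_N,$$
where $Q_{\mathcal S}$ and $q(\mathcal S)$ are the sum of squares and the number of parameters for that list. No bound on its length is imposed.

**Theorem 5.** *Let the parameters be fixed, let $S_j=\{i:\theta_{ji}\ne0\}$ have size at most $s$, and let Assumptions 1–3 hold. If $c_N/\log\log N\to\infty$ and $c_N/\rho^2\to0$, then $P\{\hat{\mathcal S}=(S_1,\dots,S_p)\}\to1$.*

Theorem 2 therefore applies after selection. Under (2.3) and the growth condition of Corollary 1, $c_N=(\log N)^{1/2}$ always qualifies. The lower limit on $c_N$ has the order found for autoregressions by Hannan and Quinn [4].

Finally, condition (a) accommodates long memory.

**Theorem 6.** *Let $n_1=\dots=n_d$, let the parameters be fixed, and let Assumption 1 hold. In Assumption 2, replace the conditions on the $\xi_v$ by $\sum\xi_v^2<\infty$ and*
$$\operatorname{cov}(x_u,x_{u+v})\sim C|v|^{(2\alpha-1)d}\quad\text{as }|v|\to\infty,\qquad C>0,\quad 0<\alpha<\tfrac12.$$
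*Suppose that all $\theta_{ji}>-1/2$, and that $d^{-1}\sum_i\theta_{ji}>\alpha-1/2$ for every $j$. Then $N^{-\alpha}\hat t\to_d\mathfrak N_q(0,\Phi^{-1}\Omega_\alpha\Phi^{-1})$, with $\Omega_\alpha$ the positive definite matrix in* (B.2).

## 4. Final comments

1. With independent standard normal errors, Proposition 2 shows that the log likelihood ratio at a fixed $t$ is $t'W'x-\frac12t'\Phi t+o_p(1)$. The model is thus locally asymptotically normal with information $\Phi$. The rates in Theorem 1 are therefore optimal, as suggested in Comment 1 of [10], and the limit covariance in Theorem 2 equals the information bound.

2. Suppose that, in Theorem 2, the parameters are fixed and no exponent is below $-1/2$. The Hessian bound in Appendix A then gives $Q(\beta,\theta)-\min Q\to_d\omega^2\chi^2_q$. Confidence regions based on this statistic do not require knowing whether an exponent equals $-1/2$.

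3. We have not identified the constant in the $\log\log N$ threshold, and the sequence in Theorem 4 is not explicit. Boundary exponents under long memory, estimation of the error covariances, and finite sample performance are not studied here.

## Appendix A: Generic linearization theorem

This appendix is deterministic. Let $y=f+x\in\mathbb R^N$, and let $F(a)\in\mathbb R^N$ be a model indexed by an arbitrary set. For $t\in\mathbb R^q$ with $|t|<c\rho$, let $a(t)$ be parameter points such that $f_t=F(a(t))$ is twice continuously differentiable and equals $f$ at $t=0$. Let $W$ be its Jacobian at 0. Let $\mathcal C$ be a cone containing every $F(a)-f$ and every second partial derivative of $f_t$, and put
$$Z=\sup\{|\langle g,x\rangle|:g\in\mathcal C,\ \|g\|\le1\}.$$

**Theorem A.** *Assume that, for a constant $K$:*

(i) *if $\|F(a)-f\|<c\rho/K$, then $a=a(t)$ for some $t$ with $|t|\le K\|F(a)-f\|$;*

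(ii) *the eigenvalues of $W'W$ lie in $[1/K,K]$;*

(iii) *the second partial derivatives of $f_t$ have norm at most $K/\rho$.*

*Then there is $K'$, depending only on $c,K,q$, such that if $Z\le\rho/K'$, the function $\|y-F(a)\|^2$ has a unique minimizer $a(\hat t)$, and*
$$|\hat t-(W'W)^{-1}W'x|\le K'(Z/\rho)|W'x|.$$

*Proof.* If $\|y-F(a)\|\le\|x\|$, then $g=F(a)-f$ satisfies $\|g\|^2\le2\langle g,x\rangle\le2Z\|g\|$. For small $Z/\rho$, (i) gives $a=a(t)$ with $t$ in the ball $B=\{|t|\le2KZ\}$, which lies inside $\{|t|<c\rho\}$. So a global minimizer exists, and every global minimizer comes from a stationary point in $B$.

On $B$ the Jacobian is $W+O(Z/\rho)$, and $\|f_t-f\|=O(Z)$. The Hessian of $\frac12\|y-f_t\|^2$ therefore has elements
$$\langle\partial_lf_t,\partial_mf_t\rangle+\langle f_t-f,\partial_l\partial_mf_t\rangle-\langle x,\partial_l\partial_mf_t\rangle=(W'W)_{lm}+O(Z/\rho).$$
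For small $Z/\rho$ it is positive definite, which gives uniqueness. Integrating it from 0 to $\hat t$ gives $\{W'W+O(Z/\rho)\}\hat t=W'x$, and the bound follows. ∎

## Appendix B: Definitions and proofs of theorems

From now on, $K$ and $c$ are generic positive constants not depending on the lattice, and $\underline n$ is sufficiently large. The symbol $K_k$ denotes a bound of the form $Kk^K$, valid for all $k\ge1$ simultaneously.

Let $\mathcal P_k$ be the set of linear combinations of at most $k$ real powers on $(0,\infty)$. Let $\mathcal M_k$ be the closure in $\mathbb R^{\mathbb L}$ of the sums of at most $k$ terms $bu^h$, where each $h$ has at most $s$ nonzero coordinates. Put
$$Z_k=\sup\{|\langle g,x\rangle|:g\in\mathcal M_k,\ \|g\|\le1\}.$$
Taking the closure does not change this supremum. If $g-f\in\mathcal M_k$, then
$$\|y-g\|^2-\|x\|^2\ge\|g-f\|^2-2Z_k\|g-f\|\ge-Z_k^2. \tag{B.1}$$

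To define $\Phi$ and $\Omega$, consider one coordinate, of length $n$. Let $e_a^0$ be $u^a$ scaled to unit norm. Let $e_a^1$ be $e_a^0$ times the standardized $\log u$. Extend both by zero to $\mathbb Z$.

For $a<-1/2$ they converge in $\ell^2$ to the sequences $\phi_a^0,\phi_a^1$ defined in the same way with $n=\infty$. For $a>-1/2$, dominated convergence gives $n^{1/2}e_a^m(\lceil nw\rceil)\to\phi_a^m(w)$ in $L^2(0,1)$, where
$$\phi_a^0(w)=(2a+1)^{1/2}w^a,\qquad \phi_a^1(w)=\phi_a^0(w)\{1+(2a+1)\log w\}.$$
For a fixed lag $v$,
$$\sum_ue_a^l(u)e_b^m(u+v)\to\begin{cases}\int_0^1\phi_a^l\phi_b^m,&a,b>-1/2,\\ 1(l=m),&a=b=-1/2,\\ \sum_u\phi_a^l(u)\phi_b^m(u+v),&a,b<-1/2,\\ 0,&\text{otherwise.}\end{cases}$$
The lag is immaterial in the first two cases, because the sequences tend uniformly to zero and have boundedly many monotone pieces. The last case holds because, in the three regimes, the squared mass concentrates on $u\ge n/\log n$, on $\log n<u<n/\log n$, and on $u\le\log n$, respectively.

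Each column of $W$ is a product over coordinates of such sequences. So the matrix of inner products of the columns at lag $v\in\mathbb Z^d$ has a limit $R(v)$, whose elements are products of the limits above. With $\gamma_v=\operatorname{cov}(x_u,x_{u+v})$, define
$$\Phi=R(0),\qquad\Omega=\sum_v\gamma_vR(v).$$

**Proof of Theorem 1.** By Proposition 2, Theorem A applies with $Z=Z_{2p+2}$. Parts (i), (ii) and (iii) of Proposition 3 give $Z/\rho\to_p0$ under (a), (b) and (c), respectively. Since $E|W'x|^2\le q\Lambda$, the expansion follows.

The rates come from inverting (2.2). They tend to zero, because $\sigma_{ji}\ge c$ and $\mu_{ji}/\sigma_{ji}$ is bounded unless $\theta_{ji}>-1/2$. In that case the ratio is $O(\log n_i)$, which is $o(|r_j|/\Lambda^{1/2})$ under (a). The same holds under (b) or (c), since $|r_j|\ge cn_i^{\theta_{ji}+1/2}$. ∎

**Proof of Theorem 2.** The first assertions follow from Theorem 1 and Propositions 2 and 4. For fixed parameters, $\Phi_N\to\Phi$, and $\Omega_N\to\Omega$ by dominated convergence, since $\sum|\gamma_v|<\infty$. If no exponent is below $-1/2$, then $R(v)=R(0)$ for all $v$, while $\sum\gamma_v=\omega^2$. ∎

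**Proof of Theorem 3.** (i) Suppose every coordinate of $\theta_j$ is below $-1/2$. A small change in $\theta_j$ then changes the mean by an array that is square summable over the infinite lattice. The two Gaussian laws are equivalent, so an estimate cannot have different probability limits under them.

(ii) Sufficiency is Theorem 1(c). Suppose (3.1) fails, and write $L=\log\log N$. Pass to a subsequence along which $\|u^{\theta_j}\|^2=O(L)$ for a fixed $j$, and a fixed side, say $n=n_1$, is longest. Since $\log n\ge d^{-1}\log N$, we must have $\theta_{j1}<-1/2$, so $1\in S_j$. Fix $\beta_j\neq0$ so small that $\|f_j\|^2\le L/50$.

For $0\le a\le2n$,
$$\frac n{a+1}\le\sum_{v=1}^n(v/n)^a\le\frac{4n}{a+1}.$$
Hence, for $0\le h<h'\le n$, the unit arrays proportional to $u_1^h$ and $u_1^{h'}$ have inner product at most $8\{(2h+1)/(2h'+1)\}^{1/2}$. Taking $2h+1=256^m$ gives $M\ge c\log n$ unit arrays with pairwise inner products at most $1/2$.

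Let $T$ be the largest of their inner products with $x$, attained at the array $e$. By Slepian's inequality, $T$ is stochastically at least $2^{-1/2}(\zeta_0+\max_{1\le m\le M}\zeta_m)$, for independent standard normal $\zeta_m$. So $T\ge(L/2)^{1/2}\ge5\|f_j\|$ with probability tending to one. The array $g=f-f_j+Te$ belongs to the model, and with probability tending to one
$$\|y-g\|^2-\|x\|^2=\|f_j-Te\|^2-2T^2+2\langle f_j,x\rangle\le-\tfrac{14}{25}T^2+O_p(L^{1/2})\le-L/4.$$

For any fixed $H>\max|\theta_{li}|$, (B.1) and Proposition 3(iv) show that fits with all exponents in $[-H,H]$ reduce $\|x\|^2$ by only $O_p(\log L)$. So, with probability tending to one along the subsequence, no minimizer has all its exponents in $[-H,H]$. ∎

**Proof of Theorem 4.** Let $Z$ be $Z_{2p+2}$ with the $i$th exponents restricted to $A_{n_i}(H)$. By Proposition 3(v), $EZ\le K(H)\sum|\xi_v|$ for $\underline n\ge n_0(H)$. Let $H=H(\underline n)$ increase so slowly that eventually $n_0(H)\le\underline n$ and $K(H)\le(\log\underline n)^{1/4}$. Since $\rho^2\ge c\log\underline n$, we get $Z/\rho\to_p0$.

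If $|t|<c\rho$, then $|h_{ji}-\theta_{ji}|<c/\sigma_{ji}$. By the table in Section 2, for small $c$ and large $\underline n$ all such points lie in the search set. That set is open, so the second derivatives of $f_t$ lie in the restricted cone. Theorem A applies to the restricted model, and the proofs of Theorems 1 and 2 go through unchanged. ∎

**Proof of Theorem 5.** The true list, with $q_0$ parameters, has criterion value at most $\|x\|^2+2^{q_0}c_N$. By (B.1), a list with $q>q_0$ parameters can do as well only if $Z_{2q}^2\ge2^{q-1}c_N$. By Proposition 3(iii), the probability that this happens for some $q$ is at most
$$\sum_{q>q_0}K_{2q}\Big(\frac{\log\log N}{2^{q-1}c_N}\Big)^{1/2}\to0.$$

Now let $g$ be a fit from a list with $q\le q_0$. Apply Proposition 1 with $\delta$ smaller than every nonzero $|\theta_{ji}|$. If $\|g-f\|<\rho/K$, then $g$ has $p$ distinct terms whose sets contain $S_1,\dots,S_p$, respectively. As $q\le q_0$, the list is then the true one. For all other such lists, (B.1) gives $\inf Q_{\mathcal S}\ge\|x\|^2+c\rho^2$ with probability tending to one. Since $c_N=o(\rho^2)$, none is selected. ∎

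**Proof of Theorem 6.** Write $n=n_i$. We have $\Lambda\le\sum_{|v|_\infty<n}|\gamma_v|=O(N^{2\alpha})$, so (a) holds. The row of $N^{1/2}W$ at $u=\lceil nw\rceil$ converges in $L^2((0,1)^d)$ to a vector $\phi(w)'$ of products of the $\phi_a^m$.

The kernels $N^{1-2\alpha}\gamma_{\lceil nw\rceil-\lceil n\tilde w\rceil}$ converge off the diagonal to $C|w-\tilde w|^{(2\alpha-1)d}$, and are dominated by a multiple of that kernel. By Young's inequality it defines a bounded operator on $L^2((0,1)^d)$. Therefore
$$N^{-2\alpha}\Omega_N\to\Omega_\alpha=C\iint\phi(w)\phi(\tilde w)'|w-\tilde w|^{(2\alpha-1)d}\,dw\,d\tilde w. \tag{B.2}$$
The Riesz kernel has a positive Fourier transform, and $\int\phi\phi'=\Phi$ is nonsingular, so $\Omega_\alpha$ is positive definite. Theorem 1 and Proposition 4 complete the proof. ∎

## Appendix C: Propositions

Under Assumption 1 we can fix $\delta>0$ with two properties. First, $|\theta_j-\theta_l|_\infty>2\delta$ for $j\ne l$. Second, any permutation with $\theta_{\pi(j)}$ within $|\cdot|_\infty$-distance $\delta$ of $\mathbb R^{S_j}$ for all $j$ satisfies $S_{\pi(j)}=S_j$. Any smaller $\delta$ also serves. This choice, and the constants in Propositions 1 and 2, are independent of $\beta$ and uniform over the compact set containing $\theta$.

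**Proposition 1.** *Given $k$ and $\delta$, there is $K$ with the following property. For any $g=\sum_{l=1}^kb_lu^{h_l}$ with $h_l\in\mathbb R^d$, and any $j$, there is $\delta_j\in[0,\delta]$ such that*
$$\Big\|f_j-\sum_{l:\,|h_l-\theta_j|_\infty\le\delta_j}b_lu^{h_l}\Big\|\le K\|f-g\|. \tag{C.1}$$
*In particular, the sum is nonempty if $\|f-g\|<\rho/K$.*

*Proof.* As $h$ runs through the exponent vectors of $f-g$, there are at most $M=(k+p)d$ numbers $|h_i-\theta_{ji}|$. Divide $(0,\delta]$ into $M+1$ equal intervals. One of them, $(\delta_j,\delta_j+\delta/(M+1)]$, contains none of these numbers.

Apply Lemma 4 on each line parallel to the first axis, and sum the squared inequalities. This shows that deleting from $f-g$ the terms with $|h_1-\theta_{j1}|>\delta_j$ multiplies the norm by at most $K$. Repeat for the other axes. What remains is the array on the left of (C.1). ∎

**Proposition 2.** *Under Assumption 1, the coordinates* (2.2) *satisfy the conditions of Theorem A with $\mathcal C=\mathcal M_{2p+2}$, for every sufficiently small $c$.*

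*Proof.* In these coordinates
$$f_t=\sum_jr_je_j\exp(t_j'z_j/r_j),$$
whose Jacobian at 0 is $W$. The nonzero second derivatives are $r_j^{-1}e_jz_{jl}z_{jm}\exp(t_j'z_j/r_j)$. They are limits of second differences of a single term, so they lie in $\mathcal M_4$. By Lemma 5, their norms are at most $K/\rho$ for $|t|<c\rho$. This proves (iii). Also $F(a)-f\in\mathcal M_{2p}$.

For (ii), note that the columns of $W$ belonging to one term are orthonormal. This gives the upper bound. Apply (C.1) to $g=f_{\eta t}$. For small $\eta>0$, the sum in (C.1) consists of the $j$th term alone. Dividing by $\eta$ and letting $\eta\to0$ gives $|t_j|\le K\|Wt\|$, which is the lower bound.

For (i), let $g$ belong to the model, with $\|g-f\|/\rho$ small. By Proposition 1, each of the $p$ disjoint $\delta$-neighbourhoods of the $\theta_j$ contains an exponent vector of $g$. Each therefore contains exactly one. By the choice of $\delta$, an admissible relabelling gives
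$$\|b_ju^{h_j}-f_j\|\le\epsilon|r_j|,\qquad \epsilon=K\|g-f\|/|r_j|. \tag{C.2}$$

Put $\eta_i=\sigma_{ji}(h_{ji}-\theta_{ji})$ for $i\in S_j$, and let $\kappa_i$ be the cumulant generating function of $z_{ji}$ under $e_j^2$. By (C.2), the squared cosine of the angle between $u^{h_j}$ and $u^{\theta_j}$ is at least $1-\epsilon^2$. Equivalently,
$$\sum_{i\in S_j}\{\kappa_i(2\eta_i)-2\kappa_i(\eta_i)\}\le-\log(1-\epsilon^2).$$
By convexity, each summand is nondecreasing as $\eta_i$ moves away from 0. By Lemma 5 it equals $\eta_i^2+O(|\eta_i|^3)$ near 0, uniformly. It is thus at least $c\min(\eta_i^2,1)$, and so $|\eta_i|\le K\epsilon$.

Now write $b_ju^{h_j}=Cf_j\exp(\sum_i\eta_iz_{ji})$. In $L^2(e_j^2)$, the exponential is within $K\epsilon$ of 1 by Lemma 5, and has norm at least 1 by Jensen's inequality. So (C.2) gives $|C-1|\le K\epsilon$. Since $t_{j0}=r_j\log C$ and $t_{ji}=r_j\eta_i$, we conclude that $|t_j|\le K\|g-f\|$. ∎

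**Proposition 3.**

(i) *If $Ex_u=0$ for all $u$, then $EZ_k^2\le K_k\Lambda\log^{3s}N$.*

(ii) *Under Assumption 2, $EZ_k=o(\log^{s/2}N)$ for fixed $k$.*

(iii) *Under Assumptions 2 and 3, $EZ_k\le K_k(\log\log N)^{1/2}$.*

(iv) *For independent standard normal errors, fixed $k$ and $H$, and exponents restricted to $[-H,H]$, $EZ_k\le K(\log\log\log N)^{1/2}$.*

(v) *Under Assumption 2, with the $i$th exponents restricted to $A_{n_i}(H)$, $EZ_k\le K(H)\sum|\xi_v|$ for $\underline n\ge n_0(H)$. Here $K(H)$ and $n_0(H)$ depend only on $H,k,d$.*

*Proof. Reduction to products.* Let $g$ be a sum of $k$ terms with $\|g\|\le1$. In each coordinate, choose an orthonormal basis of the span of the constant and the powers occurring in $g$, beginning with the constant. Expand $g$ in the product basis. There are at most $(k+1)^d$ products, and only those with at most $s$ nonconstant factors occur. Therefore
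$$Z_k\le(k+1)^{d/2}\max_{|S|=s}\ \sup_{g\in\mathcal F_S}|\langle g,x\rangle|.$$
Here $\mathcal F_S$ consists of the products $\prod_ig_i(u_i)$ in which $g_i\in\mathcal P_{k+1}$ has norm at most 1 for $i\in S$, and $g_i=n_i^{-1/2}$ otherwise. The restrictions in (iv) and (v) pass to the $g_i$, since they allow the exponent 0.

Fix $S$. Partition $\mathbb L$ into boxes $I$, using the blocks of Lemma 3 for $i\in S$ and the whole side otherwise. There are $M\le K\log^sN$ boxes. At most $K(m+1)^{s-1}$ of them satisfy $2^m\le|I|<2^{m+1}$. By Lemma 3,
$$\sum_I|I|\max_Ig^2\le K_k,\qquad g\in\mathcal F_S. \tag{C.3}$$

*Part* (i). On a one-dimensional block $J$, let $\chi_{Jm}$, $-|J|/2<m\le|J|/2$, be the orthonormal discrete Fourier basis. By Lemma 1 and summation by parts, the $m$th coefficient of $g_i$ is at most $K_k|J|^{1/2}\max_J|g_i|/(1+|m|)$ in modulus. Put $\psi_{Jm}=(1+|m|)^{-1/2}\chi_{Jm}$. Then $g_i=\sum c_{Jm}\psi_{Jm}$, and Lemma 3 gives
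$$\sum|c_{Jm}|^2\le K_k\log N,\qquad\sum\|\psi_{Jm}\|^2\le K\log^2N.$$
Take products over $i\in S$ and apply the Cauchy–Schwarz inequality. The resulting arrays $\psi$ do not depend on $g$, and $E|\langle\psi,x\rangle|^2\le\Lambda\|\psi\|^2$. This proves (i).

*An entropy bound.* Suppose the subgraphs of $\mathcal P_{k+1}$ shatter $m$ points. These have distinct abscissae. Selecting the odd and then the even points gives two functions whose difference changes sign $m-1$ times. So $m\le2k+2$ by Lemma 1.

By Theorem 2.6.7 of [12], a class with VC-subgraph index $V$ and envelope $G$ can be covered by $(K/\eta)^{2V}$ balls of radius $\eta\|G\|_\nu$ in $L^2(\nu)$. This holds for every finite measure $\nu$ and $0<\eta<1$. Let $G_i$ be envelopes for the factors of $\mathcal F_S$, and put $G=\prod G_i$. We have
$$\Big|\prod_ig_i-\prod_i\tilde g_i\Big|\le\sum_i|g_i-\tilde g_i|\prod_{l\ne i}G_l.$$
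Cover the $i$th factor using the $i$th marginal of $\prod_{l\ne i}G_l^2\,d\nu$. It follows that $\mathcal F_S$ is covered by $(K/\eta)^{Kk}$ balls of radius $\eta\|G\|_\nu$.

Dudley's inequality (Corollary 2.2.8 of [12]) bounds the expected supremum of the increments of a sub-Gaussian process by a multiple of the integral of the square root of its metric entropy. Let $\iota_u$ be independent random signs and $\nu\{u\}=\varepsilon_u^2$. Conditionally on the $\varepsilon_u$, we obtain
$$E_\iota\sup_{\mathcal F_S}\Big|\sum_u\iota_u\varepsilon_ug(u)\Big|\le K_kR\log^{1/2}(e\|G\|_\nu/R),\quad\text{if }\ \sup_{\mathcal F_S}\|g\|_\nu\le R\le\|G\|_\nu. \tag{C.4}$$
By symmetrization (Lemma 2.3.1 of [12]), $E\sup|\sum g(u)\varepsilon_u|$ is at most twice the expectation of the left side. Moreover,
$$\sup|\langle g,x\rangle|\le\sum_v|\xi_v|\sup\Big|\sum_u g(u)\varepsilon_{u-v}\Big|.$$
It therefore suffices to bound the expectation of (C.4). The bounds below are uniform over shifts of the innovations.

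*Part* (ii). Let $A$ and $B$ be the maximum and the sum, over boxes, of $|I|^{-1}\sum_{u\in I}\varepsilon_u^2$. Then $A\le B\le MA$ and $EB=M$. By (C.3) we may take $G^2=K_k/|I|$ on $I$, and $R^2=K_kA$. The bound (C.4) becomes
$$K_k\{A\log(eB/A)\}^{1/2}. \tag{C.5}$$
This is at most $K_k(AB)^{1/4}$, whose expectation is at most $K_k(M\,EA)^{1/4}$. For every $a>0$,
$$EA\le a+M\sup_uE\{\varepsilon_u^21(\varepsilon_u^2>a)\}.$$
Uniform integrability gives $EA=o(\log^sN)$, and (ii) follows.

*Part* (iii). For $\lambda\ge2$, truncate $\varepsilon_u^2$ at $\lambda|I|$ and use Chebyshev's inequality. This gives
$$P\Big(\sum_{u\in I}\varepsilon_u^2>\lambda|I|\Big)\le4|I|\,E\min\{1,\varepsilon^4/(\lambda|I|)^2\}.$$
Sum over boxes, using
$$\sum_{m\ge0}(m+1)^{s-1}2^m\min(1,w^2/4^m)\le Kw\log^{s-1}(2+w)$$
with $w=\varepsilon^2/\lambda$. Assumption 3 yields $P(A>\lambda)\le K/\lambda$, so $EA^{1/2}\le K$. Since $\log(eB/A)\le\log(eM)\le K\log\log N$, (iii) follows from (C.5).

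*Parts* (iv) *and* (v). For standard normal errors, Dudley's inequality gives (C.4) directly for $\langle g,x\rangle$, with $\nu$ the counting measure and $R=1$. Lemma 6(i) gives $\|G\|^2\le K(\log\log N)^s$, which proves (iv). For (v), take $R=\|G\|_\nu$ with the envelope of Lemma 6(ii), and use $E\|G\|_\nu^2=\|G\|^2\le K(H)$. ∎

**Proposition 4.** *Let Assumption 1 hold and $\rho\to\infty$. Let $x_u=\sum\xi_v\varepsilon_{u-v}$, with $\sum\xi_v^2<\infty$ and innovations as in Assumption 2. If the eigenvalues of $\Omega_N$ are bounded away from zero, then $\Omega_N^{-1/2}W'x\to_d\mathfrak N_q(0,I_q)$. The eigenvalue condition holds under Assumption 2.*

*Proof.* If some $\theta_{ji}\ge0$, then $\max_ue_j\le K\underline n^{-1/2}$. Otherwise $\max_ue_j=1/\|u^{\theta_j}\|\le|\beta_j|/\rho$. By Lemma 5, $(e_jz_{ji})^4\le Ke_j^2$. So the elements of $W$ tend uniformly to zero.

For a unit vector $a$, put $g=W\Omega_N^{-1/2}a$, extended by zero. Then $\|g\|\le K$ and $\max|g|\to0$. We have $\langle g,x\rangle=\sum_wc_w\varepsilon_w$, where $c_w=\sum_v\xi_vg(w+v)$ and $\sum c_w^2=1$. For every $M$,
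$$|c_w|\le\max|g|\sum_{|v|\le M}|\xi_v|+\|g\|\Big(\sum_{|v|>M}\xi_v^2\Big)^{1/2}.$$
Hence $\sup|c_w|\to0$. Uniform integrability gives Lindeberg's condition, and the CLT follows.

Under Assumption 2, $|\sum\xi_ve^{\mathrm iv'\lambda}|\ge|\omega|/2$ on some cube $[-\eta,\eta]^d$. Writing $\hat g$ for the Fourier transform,
$$\operatorname{var}\langle g,x\rangle\ge c\int_{[-\eta,\eta]^d}|\hat g|^2.$$
Lemma 7 bounds the one-dimensional version of this quadratic form from below on any span of $2p$ powers with bounded exponents. Least eigenvalues multiply under tensor products. So the integral is at least $c\|g\|^2$ for $g=(f_{\epsilon t}-f)/\epsilon$ and small $\epsilon$. Letting $\epsilon\to0$ gives $t'\Omega_Nt\ge c\|Wt\|^2\ge c|t|^2$. ∎

## Appendix D: Technical lemmas

Here functions have one variable, and $\|g\|^2=\sum_{u=1}^ng(u)^2$.

**Lemma 1.** *A nonzero $g\in\mathcal P_k$ has at most $k-1$ zeros and at most $k$ monotone pieces. Within any interval, $\{|g|\ge\lambda\}$ is a union of at most $2k$ intervals. The variation of $g$ along a set $J$ of consecutive integers is at most $4k\max_J|g|$.*

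*Proof.* Divide by one of the powers, differentiate, and use Rolle's theorem and induction. This bounds the number of zeros. The other statements follow on applying that bound to $g'$. ∎

**Lemma 2.** *Let $g\in\mathcal P_k$, $u\ge1$ and $0\le\ell\le\max(1,\frac12\log u)$. If $u$ is an integer, or if $u\ell\ge96k^6$, then*
$$(1+u\ell)g(u)^2\le K_k\sum_{v\in\mathbb Z\cap[ue^{-\ell},\,ue^{\ell}]}g(v)^2.$$

*Proof.* If $u$ is an integer and $u\ell<96k^6$, the term $v=u$ suffices. So assume $u\ell\ge96k^6$. Let $\psi(v)=v^{1/2}g(v)$ have exponents $a_1,\dots,a_k$. For $\tau>0$, write $\prod_l(z-e^{a_l\tau})=\sum_{m=0}^kc_mz^m$. Then $\sum_mc_m\psi(ve^{m\tau})=0$ for all $v>0$. Choose $v$ so that a coefficient of largest modulus multiplies $\psi(u)$. This gives
$$|\psi(u)|\le k\max_{0<|m|\le k}|\psi(ue^{m\tau})|.$$

Let $E=\{w\in[-\ell,\ell]:|\psi(ue^w)|\ge|\psi(u)|/k\}$. The $2k$ sets $E/m$ cover $(0,\ell/k]$, so $E$ has measure at least $\ell/(2k^2)$. By Lemma 1 it contains an interval of length $c\ell$, where $c=1/(4k^3)$. Thus $vg(v)^2\ge ug(u)^2/k^2$ on some interval $[a,ae^{c\ell}]\subset[ue^{-\ell},ue^\ell]$.

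The sum of $1/v$ over the integers in this interval is at least $c\ell-1/a\ge c\ell-e^\ell/u$. Recall that $u\ell\ge6/c^2$. If $\ell\le1$, then $e^\ell/u\le ec^2\ell/6\le c\ell/2$. If $\ell>1$, then $e^\ell/u\le u^{-1/2}\le c(\ell/6)^{1/2}\le c\ell/2$. So the sum in the statement is at least $cu\ell g(u)^2/(2k^2)$. ∎

**Lemma 3.** *For $n\ge2$ there is a partition of $\{1,\dots,n\}$ into at most $K\log n$ blocks $J$ of consecutive integers, at most four of which have length in any range $[2^m,2^{m+1})$, such that*
$$\sum_J|J|\max_Jg^2\le K_k\|g\|^2\qquad\text{for all }g\in\mathcal P_k.$$

*Proof.* Put $D(u)=\min(u,n+1-u)$. Split each half of the range into the sets where $2^m\le D(u)<2^{m+1}$. These have length $2^m$, except that the two central ones may be shorter.

Apply Lemma 2 with $\ell=\{D(u)-1\}/(4u)$. The integers $v$ involved satisfy $|v-u|\le2u\ell<D(u)/2$, so they lie in $[1,n]$. Also $1+u\ell\ge D(u)/4$. For a block of level $m$, therefore,
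$$|J|\max_Jg^2\le K_k\sum_{v:\,2^{m-1}\le D(v)<2^{m+2}}g(v)^2.$$
On summing over blocks, each $v$ is counted at most six times. ∎

**Lemma 4.** *Given $k,H,\delta$, there are $K,u_0,n_0$ with the following property. Divide the terms of $g\in\mathcal P_k$ into two groups, $g=g_1+g_2$, where the second may be empty. Suppose the exponents of $g_1$ lie in $[-H,H]$, at distance at least $\delta$ from those of $g_2$. Then, for $n\ge n_0$,*
$$\|g_1\|\le K\|g\|,\qquad ug_1(u)^2\le K\|g\|^2.$$
*The second bound holds for all integers $u\in[1,n]$ and all real $u\in[u_0,n]$.*

*Proof.* Let $a$ and $b$ run through the exponents of $g_1$ and $g_2$, respectively. For $\tau\in[-2,-1]\cup\{\log2\}$, put
$$P(z)=z\prod_b\frac{z-e^{b\tau}}{1+e^{b\tau}},\qquad \Pi(z)=1-\prod_a\Big\{1-\frac{P(z)}{P(e^{a\tau})}\Big\}.$$
The coefficients of $P$ are bounded, whatever the $b$. Also $|P(e^{a\tau})|\ge c$, because
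$$|e^{a\tau}-e^{b\tau}|\ge(1-e^{-\delta|\tau|})\max(e^{a\tau},e^{b\tau})\ge c(1+e^{b\tau}).$$
So $\Pi$ has bounded coefficients $\pi_m$ and degree at most $M=k(k+1)$. It equals 1 at each $e^{a\tau}$, and vanishes at 0 and at each $e^{b\tau}$. Consequently $g_1(u)=\sum_{m=1}^M\pi_mg(ue^{m\tau})$, and
$$|g_1(u)|\le K\max_{1\le m\le M}|g(ue^{m\tau})|. \tag{D.1}$$

Let $\tau$ range over $[-2,-1]$. Then the set of $w\in[-2M,-1]$ with $|g(ue^w)|\ge|g_1(u)|/K$ has measure at least $1/M$. By Lemma 1, $|g|\ge|g_1(u)|/K$ on a subinterval of $[e^{-2M}u,u]$ of length at least $cu$. For $u\ge u_0=2/c$ this contains at least $cu/2$ integers, and so
$$ug_1(u)^2\le K\sum_{e^{-2M}u\le v\le u}g(v)^2.$$
This is the pointwise bound. Divide by $u$ and sum over the integers in $[u_0,n]$. Each $v$ receives total weight at most $K\sum_{v\le u\le e^{2M}v}1/u\le K$.

For integers $u<u_0$, use (D.1) with $\tau=\log2$, taking $n_0=2^Mu_0$. ∎

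**Lemma 5.** *Let $|a|\le H$, and let $P(U=u)$ be proportional to $u^{2a}$ on $\{1,\dots,n\}$. Let $z$ be $\log U$ standardized to mean 0 and variance 1. Then $Ee^{c|z|}\le K$ for $\log n\ge8$, with constants depending only on $H$.*

*Proof.* Put $b=|2a+1|$ and $\lambda=\min(\log n,1/b)$. Let $Y=\log U$ if $a\le-1/2$, and $Y=\log(n/U)$ otherwise. The probabilities are proportional to $u^{-1}e^{-bY}$. The sum of $1/u$ over $\{m\le Y<m+1\}$ is at most 2, and it is at least $1/4$ if $m+1\le\log n$. The normalizing constant is therefore of exact order $\lambda$, and
$$P(m\le Y<m+1)\le Ke^{-bm}/\lambda,$$
with a lower bound of the same form when $m+1\le\log n$.

The upper bound, together with $Y\le\log n$, gives $Ee^{Y/(2\lambda)}\le K$. With $r=\lceil\lambda/8\rceil$, the lower bound shows that $\{Y<r\}$ and $\{2r\le Y<3r\}$ each have probability at least $c$. So $\operatorname{var}Y\ge c\lambda^2$, and $|z|\le K(1+Y/\lambda)$. ∎

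**Lemma 6.** *Fix $k$ and $H$, and let $n$ be large. The functions $g\in\mathcal P_k$ with $\|g\|\le1$ have an envelope $G$ on $\{1,\dots,n\}$ such that:*

(i) *$\|G\|^2\le K\log\log n$, if the exponents are restricted to $[-H,H]$;*

(ii) *$\|G\|^2\le K$, if they are restricted to $A_n(H)$.*

*Proof.* (i) Put $\ell(u)=\frac12\min\{\log u,\log(n/u)\}$. Lemmas 2 and 4 give $g(u)^2\le K/[u\{1+\ell(u)\}]$, whose sum is $O(\log\log n)$.

(ii) The three intervals making up $A_n(H)$ are eventually at least $1/(2H)$ apart. By Lemma 4 we may treat them separately. Let $\psi(u)=u^{1/2}g(u)$ have exponents $a_l$. By Lemma 4, $|\psi|\le K$ at the integers in $[1,n]$ and on all of $[u_0,n]$. For $L>0$,
$$\psi(u)=-\sum_{m=1}^kc_m\psi(uL^m),\qquad\text{where }\ \prod_l(1-L^{-a_l}z)=1+\sum_{m=1}^kc_mz^m. \tag{D.2}$$

If all $a_l>1/H$, choose a fixed integer $L$ so large that $\sum|c_m|\le1/2$. Iterating (D.2) while the arguments stay at most $n$ gives $|\psi(u)|\le K(u/n)^c$. If all $a_l<-1/H$, replace $L$ by $1/L$ and iterate while the arguments stay at least $u_0$. This gives $|\psi(u)|\le Ku^{-c}$.

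If all $|a_l|<1/\log n$, Lemma 2 with $\ell=\frac16\log n$ gives $\psi^2\le K/\log n$ on $[n^{1/3},n^{2/3}]$. For $L=n^{\pm1/(3k)}$ the $c_m$ are bounded. So $k$ applications of (D.2) in each direction extend this bound to $[1,n]$.

We may therefore take $G(u)^2=Ku^{-1}\{(u/n)^c+u^{-c}+1/\log n\}$, which has a bounded sum. ∎

**Lemma 7.** *Fix $k$, $H$ and $\eta\in(0,\pi)$. For large $n$, every $g\in\mathcal P_k$ with exponents in $[-H,H]$ satisfies*
$$\int_{-\eta}^{\eta}|\hat g(\lambda)|^2d\lambda\ge c\|g\|^2,\qquad\text{where }\ \hat g(\lambda)=\sum_{u=1}^ng(u)e^{\mathrm iu\lambda}.$$

*Proof.* Otherwise there are such functions $g_n$ of unit norm, with $n\to\infty$, for which the integral tends to zero. Regard them as sequences vanishing outside $\{1,\dots,n\}$, and pass to a weakly convergent subsequence in $\ell^2$. The limit is supported on the positive integers, and its Fourier transform vanishes on $(-\eta,\eta)$. A nonzero function in the Hardy space $H^2$ has nonzero boundary values almost everywhere (Theorem 17.18 of [11]). So the limit is zero.

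Thus $g_n\to0$ pointwise. Since $g_n(u)^2\le K/u$ by Lemma 4, the convergence is uniform. By Lemma 1 the total variation of $g_n$ tends to zero, and hence $\sup_\lambda|(1-e^{\mathrm i\lambda})\hat g_n(\lambda)|\to0$. The integral of $|\hat g_n|^2$ over $\eta\le|\lambda|\le\pi$ therefore also tends to zero, contradicting Parseval's identity. ∎
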